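# A short proof that $N_4$ acts faithfully on the interval in class $C^{1+\alpha}$ exactly when $\alpha<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorquera, Navas and Rivas proved that the group $N_4$ of unitriangular $4\times4$ integer matrices embeds in $\mathrm{Diff}_+^{1+\alpha}([0,1])$ for $\alpha<1/2$, and does not for $\alpha>1/2$. We give a short, self-contained proof of both statements, using only calculus and matrix multiplication. The embedding is given by one explicit formula that works for all $\alpha<1/2$ at once. The obstruction also covers the endpoint $\alpha=1/2$.

## 1. Introduction

Let $N_4$ be the group of integer matrices

$$
\gamma=\begin{pmatrix}1&0&0&0\\ e&1&0&0\\ a&f&1&0\\ c&b&d&1\end{pmatrix}. \tag{1}
$$

For $0<\alpha\le 1$, let $\mathrm{Diff}_+^{1+\alpha}([0,1])$ be the group of increasing $C^1$ diffeomorphisms of $[0,1]$ whose derivative is $\alpha$-Hölder.

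**Theorem.**

**(A)** *There is a faithful action of $N_4$ on $[0,1]$ by increasing diffeomorphisms that are of class $C^{1+\alpha}$ for every $\alpha<1/2$.*

**(B)** *The group $N_4$ does not embed in $\mathrm{Diff}_+^{1+\alpha}([0,1])$ for any $\alpha\ge 1/2$.*

### Previous proofs

Jorquera, Navas and Rivas [JNR] constructed an embedding for each $\alpha<1/2$ and ruled out $\alpha>1/2$. Their construction glues Pixton–Tsuboi maps on intervals indexed by $\mathbb Z^3$. The lengths depend on three exponents subject to eight conditions. The Hölder estimates split into several regimes, and those for two of the generators are imported from [CJN]. Their obstruction uses Plante's invariant measures, a Denjoy-type theorem, and the generalized Kopell lemma of [DKN, N].

Two later papers contain this result as a special case.

- Escayola and Rivas [ER] extended the construction to metabelian nilpotent groups. They also found the critical regularity of the Heisenberg groups, the five-dimensional one being a subgroup of $N_4$.
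- Escayola and Kleptsyn [EK] found the critical regularity of every finitely generated torsion-free nilpotent group. They also treated the critical exponent itself, which settles the case $\alpha=1/2$ left open in [JNR].

Both papers construct their actions by the Pixton–Tsuboi method, with lengthy Hölder estimates. Both obtain their obstructions from the generalized Kopell lemma or a refinement of it, which rest on distortion control along random paths.

### What is new

The contribution of this paper is the proof. It uses no result from the papers above.

**For (A)**, we use intervals indexed by $\mathbb Z^2$ and do not subdivide them. Each interval $(p,q)$ carries the coordinate

$$
t=\frac1{(q-x)^2}-\frac1{(x-p)^2},
$$

and the group acts by translations in these coordinates. After rescaling, all the resulting maps belong to a single smooth two-parameter family. The one estimate we need then follows from compactness, and it treats all group elements in the same way.

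The underlying action is that of [JNR], with the last coordinate made real. The use of coordinates whose singularity at the endpoints does not depend on the interval is an idea of Yoccoz, applied to nilpotent groups in [FF, P]. His coordinates have simple poles. Using double poles is what lets this method reach the sharp exponent.

**For (B)**, a short commutator argument gives two commuting elements that move an interval freely. We then average one quantity over the diagonals of $\mathbb N^2$. The averages must grow at least like $\log n$ and at most like $\sqrt{\log n}$, which is absurd.

The averaging weights come from the Markov process of [DKN], and the $\sqrt{\log n}$ bound is due to Navas [N]. Working with the support intervals of a central element is standard; see [EK]. Our choice of quantity removes the need to select a path or to study iterates of the central element. In particular, we do not need the results of Borichev and Polterovich–Sodin used in [N].

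## 2. Proof of (A)

### An action on $\mathbb Z^2\times\mathbb R$

For $\gamma$ as in (1), $v=(i,j)\in\mathbb Z^2$ and $t\in\mathbb R$, put

$$
\gamma(v,t)=\bigl(v+w,\;t+P(v)\bigr),\qquad w=(e,d),\quad P(i,j)=c+bi-(j+d)(a+fi). \tag{2}
$$

To see that this is an action, let $\gamma$ act on column vectors $(1,i,\xi,\eta)$ by matrix multiplication, and on a further variable $j$ by $j\mapsto j+d$. Then $t=\eta-j\xi$ is sent to

$$
(\eta+c+bi+d\xi)-(j+d)(\xi+a+fi)=t+P(i,j).
$$

So (2) is a quotient of this action.

The action (2) preserves the lexicographic order. It is faithful: if $\gamma$ acts trivially, then $e=d=0$ and $c+bi-aj-fij$ vanishes on $\mathbb Z^2$, so $\gamma$ is the identity.

### A smooth family of maps

The function $T(r)=(1-r)^{-2}-r^{-2}$ is an increasing smooth diffeomorphism from $(0,1)$ onto $\mathbb R$. For $\lambda>0$ and $s\in\mathbb R$, define an increasing homeomorphism $\Phi_{\lambda,s}$ of $[0,1]$ by

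$$
T\bigl(\Phi_{\lambda,s}(r)\bigr)=\lambda^2\,T(r)+s\qquad(0<r<1).
$$

**Lemma 1.** *Each $\Phi_{\lambda,s}$ is a smooth diffeomorphism of $[0,1]$, with derivative $1/\lambda$ at both endpoints. For each compact set $K\subset(0,\infty)\times\mathbb R$ there is a constant $C_K$ such that*

$$
|\Phi_{\lambda,s}''(r)|\le C_K\bigl(|\lambda-1|+|s|\bigr)\qquad\text{for all }(\lambda,s)\in K,\ r\in[0,1].
$$

*Proof.* The map $(\lambda,s,r)\mapsto\Phi_{\lambda,s}(r)$ is smooth for $0<r<1$, with positive derivative in $r$. Near either endpoint,

$$
\rho=|T(r)|^{-1/2}=\frac{r(1-r)}{\sqrt{|2r-1|}}
$$

is a smooth local coordinate vanishing at that endpoint, and $T=\pm\rho^{-2}$. In this coordinate, $\Phi_{\lambda,s}$ reads

$$
\rho\longmapsto\frac{\rho}{\sqrt{\lambda^2\pm s\rho^2}}.
$$

This expression is smooth in $(\lambda,s,\rho)$ near $\rho=0$, and its derivative at $\rho=0$ is $1/\lambda$.

Hence $\Phi''_{\lambda,s}(r)$ is a smooth function on $(0,\infty)\times\mathbb R\times[0,1]$, so it is Lipschitz on compact sets. It vanishes when $(\lambda,s)=(1,0)$, because $\Phi_{1,0}$ is the identity. The bound follows. ∎

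### The action on the interval

For $v=(i,j)\in\mathbb Z^2$, set

$$
n=n(v)=2+|i|+|j|,\qquad \ell_v=\frac{\kappa}{(n\log n)^2}.
$$

Each value of $n$ occurs at most $4n$ times, so we can choose $\kappa>0$ such that $\sum_v\ell_v=1$. Let $p_v=\sum_{v'<v}\ell_{v'}$, where the order is lexicographic, and let $J_v=(p_v,\,p_v+\ell_v)$. These intervals are disjoint and lexicographically ordered. Their union $\Omega$ has full measure in $[0,1]$.

Identify $\Omega$ with $\mathbb Z^2\times\mathbb R$ by the increasing bijection

$$
p_v+\ell_v r\longmapsto\bigl(v,\ \ell_v^{-2}\,T(r)\bigr)\qquad(0<r<1).
$$

Then (2) becomes a faithful action of $N_4$ by increasing bijections of $\Omega$. Explicitly,

$$
\gamma(p_v+\ell_v r)=p_{v+w}+\ell_{v+w}\,\Phi_{\lambda_v,s_v}(r),\qquad
\lambda_v=\frac{\ell_{v+w}}{\ell_v},\quad s_v=\ell_{v+w}^{\,2}\,P(v). \tag{3}
$$

### Regularity

Fix $\gamma\in N_4$ and $0<\alpha<1/2$. Constants below may depend on $\gamma$ and $\alpha$, but not on $v$.

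We have $|n(v+w)-n(v)|\le|e|+|d|$, and $P$ has degree at most two. Therefore

$$
\lambda_v=1+O(1/n),\qquad s_v=O(n^{-4}\cdot n^2)=O(1/n).
$$

In particular $(\lambda_v,s_v)\to(1,0)$ as $v\to\infty$, so all these pairs lie in one compact subset of $(0,\infty)\times\mathbb R$.

By (3) and Lemma 1, the restriction $\gamma|_{J_v}$ extends smoothly to $\overline{J_v}$. Its derivative at both endpoints is $\lambda_v\cdot\lambda_v^{-1}=1$, and

$$
|\gamma''|\le\frac{\lambda_v}{\ell_v}\,\max|\Phi''_{\lambda_v,s_v}|\le \frac{C}{n\,\ell_v}.
$$

For $x,y\in\overline{J_v}$ we have $|x-y|\le \ell_v$, and so

$$
|\gamma'(x)-\gamma'(y)|\le\frac{C\,|x-y|}{n\,\ell_v}\le\frac{C\,|x-y|^\alpha}{n\,\ell_v^{\alpha}}\le C'|x-y|^\alpha. \tag{4}
$$

The last step holds because $n\,\ell_v^\alpha=\kappa^\alpha\, n^{1-2\alpha}(\log n)^{-2\alpha}$ tends to infinity when $\alpha<1/2$.

It remains to glue the pieces. Define a positive function $\varphi$ on $[0,1]$ by $\varphi=\gamma'$ on $\Omega$ and $\varphi=1$ elsewhere. We claim that $\varphi$ is $\alpha$-Hölder.

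By (4), we need only consider points $x<y$ that do not lie in a common $J_v$. Let $x_1$ and $y_1$ be the first and last points of the nonempty compact set $[x,y]\setminus\Omega$. Then $\varphi(x_1)=\varphi(y_1)=1$. Each of $[x,x_1]$ and $[y_1,y]$ is either a point or contained in some $\overline{J_v}$. Applying (4) to both gives $|\varphi(x)-\varphi(y)|\le2C'|x-y|^\alpha$, as claimed.

For $x\in\Omega$, the map $\gamma$ sends $\Omega\cap[0,x]$ bijectively onto $\Omega\cap[0,\gamma(x)]$. Since $\Omega$ has full measure, changing variables on each $J_v$ gives

$$
\gamma(x)=\int_0^x\varphi .
$$

In the same way, $\gamma(\Omega)=\Omega$ gives $\int_0^1\varphi=1$. So this formula extends $\gamma$ to an element of $\mathrm{Diff}_+^{1+\alpha}([0,1])$.

Since $\Omega$ is dense, the extensions form a faithful action of $N_4$. The action does not depend on $\alpha$, and (A) is proved. ∎

## 3. Proof of (B)

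It suffices to treat $\alpha=1/2$. Suppose that $N_4$ is embedded in $\mathrm{Diff}_+^{1+1/2}([0,1])$.

### Step 1: a grid of disjoint intervals

Let $E_{kl}$ be the identity matrix with an extra $1$ in position $(k,l)$, and write $[g,h]=ghg^{-1}h^{-1}$. Put

$$
z=E_{41},\qquad g_1=E_{42},\quad g_2=E_{21},\qquad h_1=E_{43},\quad h_2=E_{31}.
$$

Then $z$ is central, each of $g_1,g_2$ commutes with each of $h_1,h_2$, and

$$
[g_1,g_2]=[h_1,h_2]=z.
$$

Recall that $[\beta^m,\gamma^n]=[\beta,\gamma]^{mn}$ whenever $[\beta,\gamma]$ is central.

Let $J$ be a component of the nonempty open set $\{x: z(x)\ne x\}$. Since $z$ is central, $N_4$ permutes the components of this set. So any two images of $J$ are equal or disjoint, and $z$ fixes their endpoints. Let $H\le N_4$ be the stabilizer of $J$.

**Lemma 2.** *If $\beta,\gamma\in H$ and $[\beta,\gamma]=z^m$, then $m=0$.*

*Proof.* Since $z$ has no fixed point in $J$, there is a homeomorphism $J\to\mathbb R$ that turns $z$ into $t\mapsto t+1$. The maps $\beta^{\pm1},\gamma^{\pm1}$ commute with this translation. Their displacements are therefore periodic, hence bounded by some $M$. Thus $[\beta^n,\gamma^n]=z^{mn^2}$ moves points by at most $4Mn$. This gives $|m|n^2\le4Mn$ for all $n\ge1$, so $m=0$. ∎

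Since $[g_1^m,g_2^n]=z^{mn}$, Lemma 2 shows that some $g\in\{g_1,g_2\}$ has no nonzero power in $H$.

Next, for some $h\in\{h_1,h_2\}$ we have $g^ih^j\notin H$ whenever $(i,j)\ne(0,0)$. Otherwise $H$ would contain elements $g^ph_1^m$ and $g^qh_2^n$, where $m,n\neq0$ by the choice of $g$. Their commutator is $z^{mn}$, contradicting Lemma 2.

As $g$ and $h$ commute, the intervals $J_{i,j}=g^ih^j(J)$ are pairwise disjoint. Their lengths $L_{i,j}$ therefore satisfy $\sum L_{i,j}\le1$.

### Step 2: two inequalities

Let $C>0$ be a common $\frac12$-Hölder constant for $\log g'$, $\log h'$ and $z'$. Choose $x\in J$, and let $I\subset J$ be the interval with endpoints $x$ and $z(x)$. Set

$$
u_{i,j}=\log\frac{|g^ih^j(J)|}{|g^ih^j(I)|}.
$$

By the mean value theorem, $u_{i+1,j}-u_{i,j}$ is a difference of two values of $\log g'$ on $J_{i,j}$. The same holds for $u_{i,j+1}-u_{i,j}$ and $\log h'$. Hence

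$$
u_{i+1,j}\le u_{i,j}+C\sqrt{L_{i,j}},\qquad u_{i,j+1}\le u_{i,j}+C\sqrt{L_{i,j}}. \tag{5}
$$

Since $z$ fixes both endpoints of $J_{i,j}$, its derivative equals $1$ somewhere in $J_{i,j}$. So $|z'-1|\le C\sqrt{L_{i,j}}$ on $J_{i,j}$, and $z$ moves each point of $J_{i,j}$ by at most $CL_{i,j}^{3/2}$. The endpoints of $g^ih^j(I)$ are $y=g^ih^j(x)$ and $z(y)$. Therefore

$$
\exp(-u_{i,j})\le C\sqrt{L_{i,j}}. \tag{6}
$$

### Step 3: averaging over diagonals

For $n\ge1$, the diagonal

$$
D_n=\{(i,j): i,j\ge1,\ i+j=n+1\}
$$

has $n$ points. Let $U_n$ and $A_n$ be the averages of $u_{i,j}$ and $\sqrt{L_{i,j}}$ over $D_n$. The Cauchy–Schwarz inequality gives $nA_n^2\le\sum_{D_n}L_{i,j}$, so

$$
\sum_{n\ge1}nA_n^2\le1. \tag{7}
$$

*Lower bound.* By convexity of the exponential, (6) and (7), we have $\exp(-U_n)\le CA_n\le C/\sqrt n$. That is,

$$
U_n\ge\tfrac12\log n-\log C. \tag{8}
$$

*Upper bound.* We have

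$$
n\sum_{D_{n+1}}u_{i,j}
\;=\;\sum_{D_n}\bigl(i\,u_{i+1,j}+j\,u_{i,j+1}\bigr)
\;\le\;(n+1)\sum_{D_n}\Bigl(u_{i,j}+C\sqrt{L_{i,j}}\Bigr).
$$

The equality holds because each $(i,j)\in D_{n+1}$ receives total weight $(i-1)+(j-1)=n$ in the middle sum. The inequality follows from (5).

Dividing by $n(n+1)$ gives $U_{n+1}\le U_n+CA_n$. By Cauchy–Schwarz and (7),

$$
U_n\le U_1+C\sum_{k=1}^{n}A_k\le U_1+C\Bigl(\sum_{k=1}^n\frac1k\Bigr)^{1/2}\le U_1+C\sqrt{1+\log n}.
$$

For large $n$ this contradicts (8), and (B) is proved. ∎
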